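\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,tikz}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An area proof of the Szemer\'edi--Trotter type theorem and
sum-product estimate in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Vinh's point-line incidence bound in finite fields by fitting two
triangles under a graph, without eigenvalues, a variance computation or the
Cauchy--Schwarz inequality. We then recover his sum-product estimate.
\end{abstract}

\section{Introduction}

Write $F_q$ for the field with $q$ elements. For a non-empty $A\subset F_q$, put
\[ A+A=\{a+b : a,b\in A\},\qquad A.A=\{ab : a,b\in A\}. \]
For a set $P$ of points and a set $L$ of lines in $F_q^2$, put
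\[ I(P,L)=|\{(p,l)\in P\times L : p\in l\}|. \]

For prime $q$, Bourgain, Katz and Tao \cite{bkt} proved that one of $A+A$ and
$A.A$ is larger than $A$ by a power of $|A|$ whenever
$q^\delta<|A|<q^{1-\delta}$. From this they deduced an incidence bound of
Szemer\'edi--Trotter type. Vinh \cite{vinh} obtained explicit estimates for
large sets by treating incidences first. His main theorem reads as follows.

\begin{theorem}[\cite{vinh}]\label{vinh}
Every set $P$ of points and set $L$ of lines in $F_q^2$ satisfy
\[ I(P,L)\leqslant \frac{|P||L|}{q}+q^{1/2}\sqrt{|P||L|}. \]
\end{theorem}

Vinh computes the spectrum of a graph on the projective plane and applies the
expander mixing lemma. Haemers had earlier proved a bound of this kind for
block designs, also with eigenvalues \cite[Theorem 5.1]{haemers}. Cilleruelo
\cite{cilleruelo} gave an elementary proof through Sidon sets, with an
unspecified constant in the second term.

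The simplest proofs we know have three steps: count pairs, subtract the mean
to turn that count into a variance bound, and apply Cauchy--Schwarz. Murphy
and Petridis \cite{mp} do this with pairs of points. The dual count, of pairs
of lines, appears in Lewko \cite[Appendix A.2]{lewko} and, for general flats,
in Lund and Zhang \cite{lz}. It is also commonly phrased as almost
orthogonality of the functions $1_l-1/q$, as in Guth's lectures \cite{guth}.

In this note we keep the count of pairs of lines and dispense with the other
two steps. We read the count as the area under a graph. One triangle under
that graph accounts for the term $|P||L|/q$, and a second for the square root.
The result is Theorem \ref{vinh} with $q-1$ in place of $q$ under the root.

\begin{theorem}\label{main}
Every set $P$ of points and set $L$ of lines in $F_q^2$ satisfy
\[ I(P,L)\leqslant \frac{|P||L|}{q}+\sqrt{(q-1)|P||L|}. \]
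\end{theorem}

For sets of comparable size this saves a power over the classical bound
$O(N^{3/2})$.

\begin{corollary}[\cite{vinh}]\label{cor1}
If $|P|,|L|\leqslant N=q^\alpha$, where
$1+\varepsilon\leqslant\alpha\leqslant 2-\varepsilon$ and $\varepsilon>0$, then
\[ I(P,L)\leqslant 2N^{\frac32-\frac{\varepsilon}{4}}. \]
\end{corollary}

Vinh's sum-product estimate follows as well, and $q$ need not be odd.

\begin{theorem}[\cite{vinh}]\label{sp}
Let $A\subset F_q$ be non-empty, and set $m=|A+A|$ and $n=|A.A|$. Then
\begin{equation}\label{sp1}
 |A|^2\leqslant \frac{mn|A|}{q}+q^{1/2}\sqrt{mn},
\end{equation}
and consequently
\begin{equation}\label{sp2}
 \max(m,n)\geqslant \frac{2|A|^2}{q^{1/2}+\sqrt{q+4|A|^3/q}}.
\end{equation}
\end{theorem}

It is convenient to separate two ranges of $|A|$. For prime fields, bounds of
the following shape are due to Garaev \cite{garaev}.

\begin{corollary}[\cite{vinh}]\label{cor2}
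Let $A\subset F_q$ be non-empty, and let $c=2/(1+\sqrt5)$.
\begin{enumerate}
\item If $|A|\leqslant q^{2/3}$, then
$\max(|A+A|,|A.A|)\geqslant c|A|^2/q^{1/2}$.
\item If $|A|\geqslant q^{2/3}$, then
$\max(|A+A|,|A.A|)\geqslant c(q|A|)^{1/2}$.
\end{enumerate}
\end{corollary}

The simplification we claim is in the means used. Beyond the count of pairs,
the proof of Theorem \ref{main} needs only the area of a triangle and the fact
that $\max(u,0)$ is at least $u$ and at least $0$. It is still a second moment
argument, and it is not shorter than the most compressed variance proof, which
takes a few lines once Cauchy--Schwarz is granted. The bounds are not new, as
the variance method also gives the factor $q-1$. The truncated sum $E(t)$ below
is borrowed from the theory of majorization \cite{hlp}, where integrating it to
recover a sum of squares is standard. We have not seen it used to prove
Theorem \ref{vinh}.

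\section{Two triangles: Proofs of Theorem \ref{main} and Corollary \ref{cor1}}

\begin{proof}(of Theorem \ref{main})
Write $I=I(P,L)$ and $D=I-|P||L|/q$. We may assume $D>0$. Let $r(x)$ be the
number of lines of $L$ through $x$, and for $t\geqslant0$ put
\[ E(t)=\sum_{x\in F_q^2}\max(r(x)-t,\,0). \]
The graph of each summand bounds a triangle of area $r(x)^2/2$, and $r(x)^2$
counts the ordered pairs of lines of $L$ through $x$. A line has $q$ points and
two distinct lines share at most one, so
\begin{equation}\label{upper}
 2\int_0^\infty E(t)\,dt=\sum_{l,l'\in L}|l\cap l'|
 \leqslant |L|^2+(q-1)|L|.
\end{equation}
Adding up $r(x)-t$, first over the whole plane and then over $P$ alone, gives
\begin{equation}\label{lines}
 E(t)\geqslant q|L|-q^2t,\qquad E(t)\geqslant I-|P|t.
\end{equation}
So two triangles stand side by side under the graph of $E$
(Figure \ref{fig}). The first, over $[0,|L|/q]$, has height $q|L|$. The second,
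over $[|L|/q,\,I/|P|]$, has base $D/|P|$ and height $D$. Hence
\begin{equation}\label{lower}
 2\int_0^\infty E(t)\,dt\geqslant |L|^2+\frac{D^2}{|P|}.
\end{equation}
By (\ref{upper}) and (\ref{lower}), $D^2\leqslant(q-1)|P||L|$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1cm]
\filldraw[fill=gray!15] (0,0)--(0,4)--(3,0)--cycle;
\filldraw[fill=gray!40] (3,0)--(3,1)--(7,0)--cycle;
\draw[dashed] (0,1.75)--(3,1);
\draw[very thick]
 (0,4)--(1,2.75)--(2,1.9)--(3,1.35)--(5,0.75)--(7,0.3)--(8.6,0);
\draw[->] (0,0)--(9.2,0) node[right] {$t$};
\draw[->] (0,0)--(0,4.5);
\node[left] at (0,4) {$q|L|$};
\node[left] at (0,1.75) {$I$};
\node[below] at (0,0) {$0$};
\node[below] at (3,0) {$|L|/q$};
\node[below] at (7,0) {$I/|P|$};
\node at (2.7,2.2) {$E(t)$};
\node at (1.05,0.6) {\footnotesize $|L|^2/2$};
\node at (3.95,0.3) {\footnotesize $D^2/(2|P|)$};
\end{tikzpicture}
\caption{The two triangles, labelled by their areas.}\label{fig}
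\end{figure}

\begin{proof}(of Corollary \ref{cor1})
Theorem \ref{main} gives
\[ I(P,L)\leqslant \frac{N^2}{q}+q^{1/2}N
 =N^{\frac32-\frac{2-\alpha}{2\alpha}}+N^{\frac32-\frac{\alpha-1}{2\alpha}}. \]
Both $2-\alpha$ and $\alpha-1$ are at least $\varepsilon$, and $2\alpha<4$.
\end{proof}

The same figure gives the two-sided estimate that is often quoted as Vinh's
theorem. If $D>0$, then $0<|P|<q^2$, and the two straight lines in
(\ref{lines}) cross at
\[ t=\frac{q|L|-I}{q^2-|P|}\geqslant0,
 \qquad\text{at height}\quad \frac{D}{1-|P|/q^2}. \]
Move the apex of the second triangle to this crossing point. The enlarged
triangle still lies under the graph of $E$ and does not overlap the first, so
\begin{equation}\label{two}
 D^2\leqslant (q-1)|P||L|\Big(1-\frac{|P|}{q^2}\Big).
\end{equation}
Replacing $P$ by its complement changes the sign of $D$ and preserves the right
side. Thus (\ref{two}) holds whatever the sign of $D$. Equality occurs for one
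point and the $q+1$ lines through it.

Nothing in the argument is special to the plane. The next statement contains
Vinh's bound for hyperplanes, with no factor $1+o(1)$.

\begin{theorem}\label{hyper}
For $d\geqslant2$, the number $I(P,H)$ of incidences between a set $P$ of
points and a set $H$ of hyperplanes in $F_q^d$ satisfies
\[ I(P,H)\leqslant \frac{|P||H|}{q}+\sqrt{(q^{d-1}-q^{d-2})|P||H|}. \]
\end{theorem}

\begin{proof}
Define $I$, $D$, $r$ and $E$ as before, with $H$ in place of $L$ and $F_q^d$ in
place of $F_q^2$, and assume $D>0$. A hyperplane has $q^{d-1}$ points, and two
distinct hyperplanes share at most $q^{d-2}$. The inequalities
(\ref{lines}) become $E(t)\geqslant q^{d-1}|H|-q^dt$ and
$E(t)\geqslant I-|P|t$. The triangles over $[0,|H|/q]$ and $[|H|/q,\,I/|P|]$
and the count of pairs now give
\[ q^{d-2}|H|^2+\frac{D^2}{|P|}\leqslant 2\int_0^\infty E(t)\,dt
 \leqslant q^{d-2}|H|^2+(q^{d-1}-q^{d-2})|H|. \]
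Cancelling $q^{d-2}|H|^2$ proves the claim.
\end{proof}

\section{Sums and products: Proofs of Theorem \ref{sp} and Corollary \ref{cor2}}

As in \cite{vinh}, we pass from incidences to sums and products by the
construction of Elekes \cite{elekes}. When $0\in A$ its lines of slope zero
coincide, so we use vertical lines in their place.

\begin{lemma}\label{elekes}
For non-empty $A\subset F_q$ there are $|A|^2$ distinct lines, each containing
at least $|A|$ points of $P=(A+A)\times(A.A)$.
\end{lemma}

\begin{proof}
For $a,b\in A$ with $b\neq0$, take the line $y=b(x-a)$. It determines $a$ and
$b$, and it contains the $|A|$ points $(a+s,bs)$ of $P$ with $s\in A$. If
$0\in A$, take also the lines $x=a$ for $a\in A$. Since $a=a+0\in A+A$, each of
these contains $|A.A|$ points of $P$. Finally $|A.A|\geqslant|A|$, because
either $A=\{0\}$ or $A.A$ contains $bA$ for some $b\neq0$.
\end{proof}

\begin{proof}(of Theorem \ref{sp})
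Lemma \ref{elekes} supplies $mn$ points and $|A|^2$ lines with at least $|A|^3$
incidences. By Theorem \ref{main},
\[ |A|^3\leqslant \frac{mn|A|^2}{q}+q^{1/2}|A|\sqrt{mn}, \]
and division by $|A|$ gives (\ref{sp1}). Therefore $M=\max(m,n)$ satisfies
\[ \frac{|A|}{q}M^2+q^{1/2}M-|A|^2\geqslant0. \]
The right side of (\ref{sp2}) is the only positive root of this quadratic,
which proves (\ref{sp2}).
\end{proof}

\begin{proof}(of Corollary \ref{cor2})
The denominator in (\ref{sp2}) is at most $(1+\sqrt5)\,q^{1/2}$ when
$|A|^3\leqslant q^2$, and at most $(1+\sqrt5)\,(|A|^3/q)^{1/2}$ when
$|A|^3\geqslant q^2$.
\end{proof}

\end{document}
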